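\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincoro}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\K}{\mathbb K}\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}\newcommand{\fM}{\mathfrak M}
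\newcommand{\bd}{\mathbf d}\newcommand{\be}{\mathbf e}\newcommand{\bi}{\mathbf i}
\newcommand{\sT}{\mathsf T}\newcommand{\sH}{\mathsf H}\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}\newcommand{\sh}{\mathsf h}\newcommand{\sd}{\mathsf d}
\newcommand{\HH}{\mathrm H}
\newcommand{\iv}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\sgn}{sgn}

\title{CoHA of Deformed Cyclic Quivers and Generalized Conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cohomological Hall algebra (CoHA) of the tripled cyclic quiver when arbitrary polynomials in the loops are added to the canonical cubic potential. The generators are matrix differential operators on $\C^*$ with coefficients in the vanishing cohomology of one-variable polynomials, and their commutators acquire an explicit quadratic term. For the generalized conifolds we also determine the CoHA over the two-dimensional Calabi--Yau torus, without localizing. It is generated by positive $\mathfrak{gl}(m|n)$ currents and their iterated commutators with a spin Calogero--Sutherland Hamiltonian. These results extend Jindal's calculation for the undeformed potential. Finally, for any quiver, we present the CoHA of every polynomial deformation in terms of the loop-nilpotent CoHA.
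\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a quiver $\Gamma$, a potential $W$ and a torus $T$ preserving $W$, Kontsevich and Soibelman \cite{KS} attach an associative algebra $\cA^T_{\Gamma,W}$, built from the vanishing cohomology of $\Tr W$ on the stacks of representations. For symmetric quivers its size is governed by the PBW theorem of Davison and Meinhardt \cite{DM}, but the product has been calculated in few cases.

One such case is the tripled cyclic quiver with its canonical cubic potential. Jindal \cite[Theorems A, B, C]{J} showed that this CoHA is the enveloping algebra of a Lie algebra of matrix differential operators when $T=\C^*$, the classical limit of that algebra when $T$ is trivial, and an integral form of half of the affine Yangian when $T=(\C^*)^2$. In this paper we remove the restriction to the canonical potential.

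\subsection{Threefolds fibred in Kleinian surfaces}
The canonical potential on the tripled cyclic quiver with $\ell$ vertices describes the product of the resolved $A_{\ell-1}$ surface with a line. Now add $\sum_iP_i(\omega_i)$ to it, where the $\omega_i$ are the loops and $\sum_iP_i=0$. The surface then varies along the line, and one obtains a crepant resolution of
\[XY=\prod_{p=1}^{\ell}\bigl(Z+g_p(w)\bigr),\qquad g_{p+1}-g_p=P_p',\]
see \cite{Sz}. This family contains the resolved conifold and Reid's pagodas. It also contains the generalized conifolds $XY=Z_+^mZ_-^n$, which are toric and carry a two-dimensional Calabi--Yau torus. Costello conjectured that their CoHAs are related to the affine Yangian of $\mathfrak{gl}(m|n)$; see \cite{RSYZ,BR,LY}. The case treated in \cite{J} is $P=0$, or $n=0$.

\subsection{Earlier work}
For the Jordan quiver the undeformed CoHA was calculated by Davison \cite{D2}, and the nilpotent CoHAs of affine quivers were calculated in \cite{DPSSV}. For any quiver, Jindal and Negu\c{t} \cite{JN} describe the loop-nilpotent CoHA of the canonical potential as an explicit shuffle algebra, and show that it becomes supercommutative at $\hbar=0$.

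For deformed potentials, Davison \cite{D3} found the graded dimension of the CoHA when the $P_i$ are quadratic, using deformed dimensional reduction \cite{DP}. He showed that some generators change parity, and he credits Costello with suggesting this. Hennecart and Jindal \cite{HJ} describe an associated graded algebra. The specialization map in the critical cohomology of generalized conifolds is studied by Cao \cite{Cao}, and we do not claim its injectivity as new. Our subject is the product itself, with no degeneration and no localization.

Several of the ideas used below are borrowed. Factorization over the eigenvalues of the loops comes from \cite{D2}; see also \cite{J,DHKSV}. Yangians act on spin Calogero--Sutherland systems by \cite{BGHP,AK}, and the affine version is the Schur--Weyl duality of \cite{Gu,GJU}. Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ} realize their M2-brane algebra by the same kind of operators. Maps from shuffle algebras to difference operators appear in \cite{FT}.

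\section{Results}

\subsection{Polynomial deformations}\label{sec:V}
Let $Q$ be a quiver. Its triple $\tilde Q$ has arrows $a,a^*,\omega_i$ and canonical potential $\tilde W=(\sum_i\omega_i)(\sum_a[a,a^*])$. For a tuple $P$ of polynomials $P_i\in w\C[w]$, $i\in Q_0$, put
\[\tilde W_P=\tilde W+\sum_iP_i(\omega_i),\qquad P_\bd=\sum_id_iP_i,\qquad V_\bd=\HH(\C,\{\re P_\bd\gg0\}).\]
We call $\bd$ \emph{bosonic} if $P_\bd=0$. Then $V_\bd=\Q$ lies in degree $0$. Otherwise $\bd$ is \emph{fermionic}, and $V_\bd$ has dimension $\deg P_\bd-1$ and lies in degree $1$.

By the Thom--Sebastiani theorem, $V_\bd\otimes V_\be$ is the analogous group for the function $P_\bd(w_1)+P_\be(w_2)$ on $\C^2$. Restriction to the diagonal, and minus the Gysin map of the diagonal, give maps
\[\cup\colon V_\bd\otimes V_\be\to V_{\bd+\be},\qquad \sd\colon V_{\bd+\be}\to V_\bd\otimes V_\be[2],\quad \sd v=\sum v'\otimes v''.\]
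For degree reasons $\sd=0$ unless $\bd,\be$ are fermionic and $\bd+\be$ is bosonic.

\subsection{Matrix differential operators and cyclic quivers}
Fix $\ell\ge2$. Let $C$ be the cyclic quiver with vertices $\Z/\ell$ and arrows $a_p\colon p-1\to p$. For integers $p<q$ put $[p,q)=\delta_p+\dots+\delta_{q-1}$, and let $\delta=(1,\dots,1)$.

Choose signs $s_p=\pm1$ for $p\in\Z/\ell$, of which $m$ are positive and $n$ are negative. Let $\VV$ be the superspace with basis $\mathrm v_1,\dots,\mathrm v_\ell$, where $\mathrm v_p$ is even exactly when $s_p=1$. Let $\Omega$ be the graded flip of $\VV\otimes\VV$. Extend the matrix units to all integer indices by $E_{p+k\ell,q+k'\ell}=z^{k'-k}E_{pq}$, and put
\[\sh=\sum_{p=1}^\ell pE_{pp},\qquad \sD=-\ell t\,z\partial_z+t\sh,\qquad\text{so that}\quad[E_{pq},\sD]=(q-p)tE_{pq}.\]
Both of our theorems on cyclic quivers involve the two-particle operator
\begin{equation}\label{eq:K}
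\sK=\left(\frac{\ell z_1z_2}{(z_1-z_2)^2}+\frac{\sh_1z_2-\sh_2z_1}{z_1-z_2}+\max(\sh_1,\sh_2)\right)\Omega .
\end{equation}

For the rest of this subsection let $n=0$. Let $\mathfrak n$ be the $\Q[t]$-span of the $E_{pq}$ with $p<q$ and the $z^k/\ell t$ with $k\ge1$. Put $u_0=[-,\sD^2/2t]$. Then
\begin{equation}\label{eq:u0}
u_0^rE_{pq}=L^rE_{pq}(\sD-Lt/2)^r,\qquad L=q-p.
\end{equation}
Hence $\cW^+=\bigoplus_{r\ge0}u_0^r\mathfrak n$ is the Lie algebra $(\cW_\ell)^+$ of \cite{J}, whose parameter is our $-\ell t$. We give $E_{pq}$ dimension vector $[p,q)$ and degree $0$, and we give $t$ and $u_0$ degree $2$.

Write $\bar A=A\otimes1+1\otimes A$, and let $u_0$ act on two-particle operators by $[-,(\sD_1^2+\sD_2^2)/2t]$. Define a $\Q[t]$-linear map $\theta$ on $\cW^+$, and its coboundary $\kappa$, by
\begin{align}
\theta(u_0^rX)&=\sum_{k=0}^{r-1}u_0^{\,r-1-k}\bigl[u_0^k\bar X,\sK\bigr]\qquad(X\in\mathfrak n),\label{eq:theta}\\
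\kappa(A,B)&=[\bar A,\theta(B)]-[\bar B,\theta(A)]-\theta([A,B]).\label{eq:kappa}
\end{align}

\begin{mainthm}[Section \ref{sec:A}]\label{A}
The operator $\kappa(A,B)$ lies in $\cW^+\otimes_{\Q[t]}\cW^+$; write it as $\sum\kappa'\otimes\kappa''$ with homogeneous factors. Let $T=\C^*$ act on $a_p,a_p^*,\omega_i$ with weights $-t,t,0$. For every $P$, the algebra $\cA^T_{\tilde C,\tilde W_P}$ is generated over $\Q[t]$ by the module $\bigoplus_\bd\cW^+_\bd\otimes V_\bd$, with defining relations
\[[A(v_1),B(v_2)]=[A,B](v)+\tfrac12\sum\kappa'(v')\,\kappa''(v''),\qquad v=v_1\cup v_2 .\]
Symmetrization identifies it with $\Sym_{\Q[t]}\bigl(\bigoplus_\bd\cW^+_\bd\otimes V_\bd\bigr)$ as a module. The non-equivariant CoHA is obtained by setting $t=0$.
\end{mainthm}

Here $A(v)$ stands for $A\otimes v$. The fermionic generators thus form an exterior algebra, on which the bosonic generators act by the adjoint action. The commutator of two bosonic generators is corrected by a term quadratic in the fermions, and this term need not vanish (Example \ref{ex}). For $P=0$ there are no fermions, and we recover \cite[Theorems A and B]{J}.

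\subsection{Generalized conifolds}
Now let the signs be arbitrary. Call the vertex $i$ \emph{even} if $s_i=s_{i+1}$ and \emph{odd} otherwise. Let $Q_s$ be obtained from $\tilde C$ by deleting the loops at the odd vertices. With $\alpha_i=a_ia_i^*$ and $\beta_i=a_{i+1}^*a_{i+1}$, the potential of the generalized conifold is
\[W_s=\sum_{i\text{ even}}\omega_i(\alpha_i-\beta_i)+\sum_{i\text{ odd}}s_i\alpha_i\beta_i .\]
It is preserved by $\T=(\C^*)^2$, acting on $a_p,a_p^*,\omega_i$ with weights $s_p\hbar-t,\ t,\ -s_i\hbar$. Put $R=\Q[\hbar,t]$ and $\K=\Q(\hbar,t)$.

Let $\cD_M$ be the algebra of differential operators in $z_1,\dots,z_M$ with coefficients in $\End(\VV)^{\otimes M}\otimes\K(z_1,\dots,z_M)$. In $\prod_{M\geq1}\cD_M$ consider the elements $\sT(X)=\sum_jX_j$ and the Hamiltonian
\begin{equation}\label{eq:H}
\sH=\frac1{2t}\sum_j\sD_j^2+\hbar\sum_{j<k}\sK_{jk}-\frac{\hbar^2}t\sum_{j<k}\frac{z_jz_k}{(z_j-z_k)^2}.
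\end{equation}

\begin{defn}
Let $\xi_{pq}=\hbar E_{pq}$ if $(s_p,s_q)=(1,-1)$, and $\xi_{pq}=E_{pq}$ otherwise. The \emph{currents} are the operators $\sT(\xi_{pq})$ for $p<q$ and $\gamma_k=\sT(z^k)/\ell t$ for $k\ge1$. Let $\mathcal Y_s^+$ be the smallest $R$-subalgebra of $\prod_M\cD_M$ which contains the currents and is stable under $u=[-,\sH]$.
\end{defn}

We assign to $\sT(\xi_{pq})$ the dimension vector $[p,q)$ and the degree $(1-s_ps_q)/2$. We assign to $\gamma_k$ the dimension vector $k\delta$ and the degree $-2$. The operator $u$ has degree $2$. Since $\sum_{p=1}^\ell\sT(E_{p,p+k\ell})=\ell t\gamma_k$, the currents $\sT(E_{\ell,\ell+k\ell})$ are redundant. Let $\mathcal B$ be the set of all the other currents.

\begin{mainthm}[Section \ref{sec:B}]\label{B}
For every $\ell\ge2$ and every choice of signs there is an isomorphism of $R$-algebras
\[\cA^\T_{Q_s,W_s}\simeq\mathcal Y^+_s,\]
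under which the first Chern class of the determinant bundle acts as $[-,\sH]$. The symmetrized monomials in the elements $u^rX$, with $X\in\mathcal B$ and $r\ge0$, form an $R$-basis. The algebra is generated in dimension vectors $\bd\le\delta$.
\end{mainthm}

For $n=0$ the left side is the algebra of \cite[Theorem C]{J}. Remark \ref{rem:sph} explains in what sense $\mathcal Y_s^+$ is an integral form of the spherical shuffle algebra of affine $\mathfrak{gl}(m|n)$.

\subsection{Arbitrary quivers}\label{sec:anyQ}
Let $Q$ be any quiver. Let $T$ be a torus, possibly trivial, which scales $a,a^*$ with opposite weights and fixes the loops $\omega_i$. Let $\T=T\times\C^*$, where the last factor has weights $\hbar,0,-\hbar$ on $a,a^*,\omega_i$.

For $\bd\ne0$, let $\cN_\bd\subset\cA^\T_{\tilde Q,\tilde W,\bd}$ consist of the classes coming from the locus where $\omega=\sum_i\omega_i$ has a single eigenvalue. We will see that $\cN=\bigoplus_\bd\cN_\bd$ is closed under the operations $[x,y]$ and $\hbar xy$, and that $\hbar\cN$ is the augmentation ideal of the loop-nilpotent CoHA. For generic $T$, it is therefore an explicit space of polynomials by \cite[Theorem 1.1]{JN}.

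\begin{mainthm}[Section \ref{sec:C}]\label{Cthm}
For all $Q$, $T$ and $P$, the algebra $\cA^T_{\tilde Q,\tilde W_P}$ is generated over $\HH_T$ by the module $\bigoplus_\bd\cN_\bd\otimes V_\bd$, with defining relations
\begin{equation}\label{eq:rel}
(\hbar x)(v)=0,\qquad(\hbar xy)(v)=\sum x(v')\,y(v''),\qquad[x(v_1),y(v_2)]=[x,y](v_1\cup v_2).
\end{equation}
\end{mainthm}

\begin{maincoro}\label{D}
For fixed $Q$ and $T$, the isomorphism class of the graded algebra $\cA^T_{\tilde Q,\tilde W_P}$ depends only on the function $\bd\mapsto\deg P_\bd$ on $\Z^{Q_0}$.
\end{maincoro}

\subsubsection*{Proof strategy for Theorems A, B, C}
We prove the theorems in reverse order. First we push the undeformed CoHA forward to the space of eigenvalues of $\omega$. There its commutators are built from restriction to diagonals and Gysin maps. Taking the vanishing cohomology of $P$ gives Theorem C, and in particular an upper bound for the size of $\cA^\T_{Q_s,W_s}$. Next we construct classes in dimension vectors $\bd\le\delta$ and map them to a Cherednik algebra. Their images generate an algebra which attains the upper bound, and Theorem B follows. Finally we expand Theorem B for $n=0$ to first order in $\hbar$ and insert the result into Theorem C. The main theorems of \cite{J} are not used.

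Theorem B gives a faithful model and a basis, but not a list of defining relations. We also do not treat doubles, so Costello's conjecture on shifted Yangians and the conjecture of \cite{J} on the algebra of \cite{GRZ} are not proved here.

\subsection{Notations}
Cohomology has rational coefficients. For a closed subset $Z\subset X$ we write $\HH_Z(X)=\HH(X,X\setminus Z)$, and $\HH_T=\HH(\mathrm BT)$. Commutators, symmetric powers and symmetrized monomials obey the Koszul sign rule; in particular an odd element occurs at most once in a monomial. The symbol $\iv{\,\cdot\,}$ is $1$ if the enclosed statement holds and $0$ otherwise.

\section{Cohomological Hall algebras}

\subsection{Definition and sign twist}
Let $\Gamma$ be a symmetric quiver with Euler form $\chi$. Let $\fM^T_\bd(\Gamma)$ be the quotient by $T$ of the stack of $\bd$-dimensional representations. We use the definition by rapid decay cohomology \cite[Section 4]{KS}:
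\[\cA^T_{\Gamma,W,\bd}=\varinjlim_{r\to\infty}\HH_{\{\re\Tr W\le r\}}\bigl(\fM^T_\bd(\Gamma)\bigr)[-\chi(\bd,\bd)].\]
To multiply two classes, take their external product, pull it back to the stack of short exact sequences, and push it forward. All three operations are taken with supports.

Suppose that $W$ is homogeneous of positive degree for some non-negative grading of the arrows. Then one can take $r=0$, and this is the vanishing cycle CoHA used in \cite{J}. That is the case for $\tilde W$, for $W_s$, and for $\tilde W_P$ when all the $P_i$ are multiples of one monomial.

We always multiply the product $\cA_\bd\otimes\cA_\be\to\cA_{\bd+\be}$ by $(-1)^{\psi(\bd,\be)}$. For $\tilde Q$ we take $\psi(\bd,\be)=\sum_{(a\colon i\to j)\in Q_1}d_ie_j$. Modulo $2$ this differs from the twist of \cite{J} by a symmetric form, so the two algebras are isomorphic. For $Q_s$ we take the twist of $\tilde C$ and add $\sum d_ie_j$, summed over odd vertices $\ell\ge i>j\ge1$.

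\subsection{Shuffle algebra}
The algebra $\cS=\cA^T_{\Gamma,0}$ has components $\cS_\bd=\HH_T[x_{i,k}\mid 1\le k\le d_i]^{\mathfrak S_\bd}$. Forgetting supports is an algebra homomorphism
\[\iota\colon\cA^T_{\Gamma,W}\to\cS,\]
and it commutes with cup product by $\cS_\bd$. Cup product by $\sum_kx_{i,k}$ is a derivation of both algebras. Hence so is cup product by $u=\sum_{i,k}x_{i,k}$, the first Chern class of the determinant bundle.

By \cite[Section 2]{KS}, the product of $F,F'\in\cS$ is the sum over shuffles of
\[F(x')F'(x'')\prod\zeta_{ij}(x''_{j,l}-x'_{i,k}).\]
For $Q_s$ and $\T$, with the twist included, the kernel is
\begin{equation}\label{eq:zeta}
\zeta_{ij}(w)=\varepsilon_{ij}\,(t+w)^{\iv{j=i-1}}\,(t-w-s_j\hbar)^{\iv{j=i+1}}\left(\frac{(w-s_i\hbar)^{\iv{i\text{ even}}}}{w}\right)^{\iv{j=i}}.
\end{equation}
Here $\varepsilon_{ij}=-1$ if $i,j$ are odd vertices with $\ell\ge i>j\ge1$, and $\varepsilon_{ij}=1$ otherwise.

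\subsection{Integrality and the support lemma}
Let $\mathcal M(\tilde Q)$ be the coarse moduli space, which is a monoid under direct sum. Let $\mathcal{RA}$ be the relative CoHA of $(\tilde Q,\tilde W)$, that is, the direct image of the vanishing cycle complex on $\mathcal M(\tilde Q)$. We need the following results of \cite{DM,D1}. For the equivariant form of (1) see \cite{D2,J}.

\begin{thm}\label{known}
\begin{enumerate}
\item For any torus preserving $\tilde W$, the product induces an isomorphism of equivariant complexes $\Sym\bigl(\bigoplus_{\bd\ne0}\mathcal{BPS}_\bd[-1]\otimes\Q[u]\bigr)\simeq\mathcal{RA}$.
\item The perverse sheaf $\mathcal{BPS}_\bd$ is supported on the locus $\mathcal M_\bd(\overline Q)\times\C$ where $\omega$ is scalar. There it is pulled back from the coarse moduli space $\mathcal M_\bd(\overline Q)$ of the doubled quiver.
\item The space $\mathfrak g_\bd=\HH(\mathcal{BPS}_\bd[-1])$ lies in even degrees, and $\sum_k\dim\mathfrak g_\bd^{-2k}\,\mathsf q^k$ is the Kac polynomial of $Q$ in dimension $\bd$.
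\end{enumerate}
\end{thm}

The Kac polynomial of $C$ is $\mathsf q+\ell-1$ in dimension $k\delta$. It is $1$ in the other dimensions $[p,q)$, and $0$ otherwise.

\section{Polynomial deformations of the canonical potential}\label{sec:C}

We use the notation of Section \ref{sec:anyQ}, and put $\cA=\cA^\T_{\tilde Q,\tilde W}$ and $f=\Tr\tilde W$.

\subsection{The space of eigenvalues}
Let $B_\bd=\prod_i\Sym^{d_i}\C$, and let $\lambda\colon\fM_\bd(\tilde Q)\to B_\bd$ record the eigenvalues of the $\omega_i$. Addition of divisors makes $B=\coprod B_\bd$ a commutative monoid. Write $\boxdot$ for the resulting convolution of $\T$-equivariant complexes. The complexes
\[\cF_\bd=\lambda_*R\Gamma_{\{\re f\le0\}}\Q\,[-\chi(\bd,\bd)]\]
form an algebra $\cF$ for $\boxdot$, and the cohomology of $\cF$ is $\cA$.

For nonzero $\bd_1,\dots,\bd_k$, let $\nu\colon\C^k\to B$ be the finite map $(w_j)\mapsto\sum_j\bd_j[w_j]$. For $k=1$ it embeds a line in $B_\bd$. Let $\cL_\bd$ be the constant sheaf on this line. Then $\cL_{\bd_1}\boxdot\dots\boxdot\cL_{\bd_k}=\nu_*\Q$. As in Section \ref{sec:V}, the diagonal gives morphisms
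\[\cup\colon\cL_\bd\boxdot\cL_\be\to\cL_{\bd+\be},\qquad\sd\colon\cL_{\bd+\be}\to\cL_\bd\boxdot\cL_\be[2].\]
Since $\omega$ has weight $-\hbar$, the morphism $\sd$ acts on global sections as multiplication by $\hbar$.

The precise definition of $\cN$ is $\cN_\bd=\Hom^\bullet_\T(\cL_\bd,\cF_\bd)$. This is the cohomology of $\fM^\T_\bd(\tilde Q)$ with supports in the locus where $\re f\le0$ and $\omega$ has a single eigenvalue. In particular it is an $\cS_\bd$-module. For $x\in\cN_\bd$ and $y\in\cN_\be$, let $x\cdot y\in\Hom^\bullet_\T(\cL_\bd\boxdot\cL_\be,\cF)$ be $x\boxdot y$ followed by the product of $\cF$.

\begin{defn}
A \emph{PBW family} is a family of homogeneous elements $x_b\in\cN_{\bd_b}$ whose symmetrized monomials form an $\HH_\T$-basis of $\cA$.
\end{defn}

\begin{prop}\label{prop:N}
\begin{enumerate}
\item There is a PBW family, indexed by a homogeneous basis of $\bigoplus_\bd\mathfrak g_\bd[u]$, which induces an isomorphism $\Sym_\boxdot\bigl(\bigoplus_b\cL_{\bd_b}[-\deg x_b]\bigr)\simeq\cF$.
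\item The map $\cN\to\cA$ is injective. For $x,y\in\cN$, the element $(x\cdot y)\circ\sd$ of $\cN$ is $\hbar xy$.
\item For any PBW family, an $\HH_\T$-basis of $\cN$ is given by the symmetrized monomials of length $k\ge1$, each multiplied by $\hbar^{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $f$ is linear in the arrows $a^*$, and $\lambda$ does not involve them. The complex $R\Gamma_{\{\re f\le0\}}\Q$ and its restriction to $f^{-1}(0)$, which is the vanishing cycle complex, are conic in these arrows. They agree along $a^*=0$, so they have the same direct image under $\lambda$. Thus $\cF$ is the direct image of $\mathcal{RA}$ under the morphism of monoids $\mathcal M(\tilde Q)\to B$.

By parts (2) and (3) of Theorem \ref{known}, the direct image of $\mathcal{BPS}_\bd[-1]$ is supported on the line. Its cohomology sheaves are constant there and vanish in odd degrees. Since $\HH^{\mathrm{odd}}_\T(\C)=0$, it is a sum of even shifts of $\cL_\bd$. So (1) follows from Theorem \ref{known}(1).

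The preimage of the line under $\nu\colon\C^k\to B_\bd$ is the small diagonal. Hence $\Hom^\bullet_\T(\cL_\bd,\nu_*\Q)$ is the equivariant cohomology of $\C^k$ with supports in the small diagonal. This is free over $\HH_\T$ on the Thom class, which is invariant under permutations and maps to $(-\hbar)^{k-1}\in\HH_\T(\C^k)$. Together with (1), this proves injectivity, and it proves (3) for the family in (1). The formula in (2) is then checked on global sections.

For any other PBW family, the elements listed in (3) lie in $\cN$ by (2), and they are linearly independent. The number of $x_b$ in each dimension and degree is determined by the graded dimension of $\cA$. So these elements span a submodule with the same graded dimension as $\cN$, and this proves (3).
\end{proof}

If the line is replaced by the origin, the same argument gives $\hbar^k$ in place of $\hbar^{k-1}$. Thus $\hbar\cN_\bd$ is the loop-nilpotent CoHA in dimension $\bd$, as claimed in Section \ref{sec:anyQ}.

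\begin{lemma}\label{lem:comm}
For $x\in\cN_\bd$ and $y\in\cN_\be$ we have $[x,y]\in\cN$, and
\[x\cdot y-y\cdot x=[x,y]\circ\cup\]
as morphisms from $\cL_\bd\boxdot\cL_\be\simeq\cL_\be\boxdot\cL_\bd$ to $\cF$.
\end{lemma}

\begin{proof}
The left side is a class in $\HH_\T(\C^2,\nu^!\cF)$. It suffices to show that it vanishes on the complement $U$ of the diagonal. It then has the form $x'\circ\cup$ with $x'\in\cN$, and taking global sections gives $x'=[x,y]$.

Let $B^\circ\subset B_\bd\times B_\be$ consist of the pairs of spectra with no eigenvalue in common. It is \'etale over $B_{\bd+\be}$ and contains $U$ as a closed subset. We may therefore compute on $\fM^\circ=\fM_{\bd+\be}\times_{B_{\bd+\be}}B^\circ$. A point of $\fM^\circ$ is a representation whose underlying space is split, compatibly with $\omega$, as $N'\oplus N''$ with disjoint spectra. So $\fM^\circ$ is the total space of a bundle $\mathcal E'\oplus\mathcal E''$ over $(\fM_\bd\times\fM_\be)|_{B^\circ}$. The two summands record the off-diagonal blocks $N''\to N'$ and $N'\to N''$ of the arrows $a,a^*$. Both have rank $k=\psi(\bd,\be)+\psi(\be,\bd)$.

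On $\fM^\circ$ we have $f=f_\bd+f_\be+\mathfrak q$, where $\mathfrak q$ pairs $\mathcal E'$ with $\mathcal E''$. This pairing is perfect, because $[\omega,-]$ is invertible on off-diagonal blocks. Over $B^\circ$ the two stacks of short exact sequences are the subbundles $\mathcal E'$ and $\mathcal E''$. So, before twisting, the two products are the cup products of $x\boxtimes y$ with the classes
\[[\mathcal E'],\,[\mathcal E'']\in\HH^{2k}_{\{\re\mathfrak q\le0\}}(\fM^\circ/\T).\]

On each fibre, the cohomology with these supports is one-dimensional and lies in degree $2k$. The two classes can therefore be compared on fibres. For $\mathfrak q=w_1w_2$ on $\C^2$, the sum of the classes of the two axes is pulled back under $\mathfrak q$ from $\HH_{\{\re\le0\}}(\C)=0$. Taking products gives $[\mathcal E']=(-1)^k[\mathcal E'']$. The twist cancels this sign.
\end{proof}

\subsection{Adding the polynomials}
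The function $\Tr\sum_iP_i(\omega_i)$ is the pullback of an additive function $g$ on $B$. For a $\T$-equivariant complex $\mathcal G$ on $B$, keep only the $T$-equivariance and put
\[\Phi(\mathcal G)=\varinjlim_r\HH_{\{\re g\le r\}}(B/T,\mathcal G).\]
External products make $\Phi$ a lax symmetric monoidal functor. By the Thom--Sebastiani theorem for rapid decay cohomology \cite[Section 4]{KS},
\begin{equation}\label{eq:kunneth}
\Phi(\cL_{\bd_1}\boxdot\dots\boxdot\cL_{\bd_k})=\HH_T\otimes V_{\bd_1}\otimes\dots\otimes V_{\bd_k}.
\end{equation}
The functor $\Phi$ takes $\cup$ and $\sd$ to the maps of Section \ref{sec:V}.

\begin{lemma}\label{lem:DR}
There is an isomorphism of algebras $\Phi(\cF)\simeq\cA^T_{\tilde Q,\tilde W_P}$.
\end{lemma}

\begin{proof}
The two sides are limits of cohomology groups of $\fM^T(\tilde Q)$ with supports in
\[Z_1=\{\re f\le0,\ \re g\le r\}\quad\text{and}\quad Z_2=\{\re(f+g)\le r\}\]
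respectively. Since $Z_1\subset Z_2$, enlarging supports gives a map, and this map commutes with the three operations which define the product.

It is enough to prove bijectivity on the affine space of representations, without equivariance. By duality, we must show that $\HH_c(Z_2)\to\HH_c(Z_1)$ is bijective. We check this on the fibres of the projection which forgets the arrows $a^*$. On such a fibre $f$ is linear and $g$ is constant. If $f=0$ on the fibre, then $Z_1$ and $Z_2$ agree there. Otherwise each of them meets the fibre in a closed half-space or not at all, and both groups vanish.
\end{proof}

For $x\in\cN_\bd$ and $v\in V_\bd$, define $x(v)=\Phi(x)(v)\in\cA^T_{\tilde Q,\tilde W_P}$. These elements satisfy the relations \eqref{eq:rel}. The first holds because $\Phi$ forgets the $\C^*$-equivariance. The other two follow by applying $\Phi$ to Proposition \ref{prop:N}(2) and Lemma \ref{lem:comm}.

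Let $\cN'$ be the span of $\hbar\cN$ and of the products $\hbar^2x_1x_2x_3$ with $x_i\in\cN$. The relations \eqref{eq:rel} imply that $x(v)=0$ for $x\in\cN'$. Indeed,
\[(\hbar^2x_1x_2x_3)(v)=\sum(\hbar x_1x_2)(v')\,x_3(v''),\]
and $\sd v'=0$ since $v'$ has degree $1$. By Proposition \ref{prop:N}(3), any PBW family satisfies
\begin{equation}\label{eq:const}
[x_a,x_b]\equiv\sum_cC_{ab}^cx_c+\hbar\sum_{c,c'}C_{ab}^{cc'}x_cx_{c'}\pmod{\cN'}
\end{equation}
with coefficients in $\HH_T$ and $C^{cc'}_{ab}=C^{c'c}_{ab}$.

\begin{thm}\label{thm:pres}
Theorem \ref{Cthm} holds. Moreover, for any PBW family, $\cA^T_{\tilde Q,\tilde W_P}$ is generated by the elements $x_b(v)$, linear in $v\in V_{\bd_b}$, with defining relations
\begin{equation}\label{eq:rel2}
[x_a(v_1),x_b(v_2)]=\sum C_{ab}^c\,x_c(v)+\sum C_{ab}^{cc'}x_c(v')\,x_{c'}(v''),\qquad v=v_1\cup v_2.
\end{equation}
Symmetrization identifies it with $\HH_T\otimes\Sym\bigl(\bigoplus_bx_b\otimes V_{\bd_b}\bigr)$, and $\cA^T_{\tilde Q,\tilde W_P}\otimes_{\HH_T}\Q\simeq\cA_{\tilde Q,\tilde W_P}$.
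\end{thm}

\begin{proof}
Apply $\Phi$ to Proposition \ref{prop:N}(1), and use \eqref{eq:kunneth} and Lemma \ref{lem:DR}. This proves the statement about symmetrization for that particular family. The same argument works after forgetting $T$, which gives the last isomorphism.

Now take any PBW family. Let $\mathcal U_1$ be the algebra presented by \eqref{eq:rel2}, and $\mathcal U_2$ the algebra presented by \eqref{eq:rel}. We have homomorphisms $\mathcal U_1\to\mathcal U_2\to\cA^T_{\tilde Q,\tilde W_P}$. The first is surjective by Proposition \ref{prop:N}(3) and the first two relations in \eqref{eq:rel}. The second is surjective by the previous paragraph.

Filter $\mathcal U_1$ by giving weight $2$ to the bosonic generators and weight $1$ to the fermionic ones. The right side of \eqref{eq:rel2} is zero for two fermionic generators. It has weight at most $1$ for a mixed pair, and at most $2$ for two bosonic generators. So the associated graded algebra is supercommutative, and the symmetrized monomials span $\mathcal U_1$. All PBW families have the same number of elements in each dimension and degree. Hence the graded dimension of $\mathcal U_1$ is at most that of $\cA^T_{\tilde Q,\tilde W_P}$. Both surjections are therefore bijective, and the monomials form a basis.
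\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The degree function determines the torsion-free group $G=\Z^{Q_0}/\{\bd\mid P_\bd=0\}$. The space $V_\bd$ depends only on the class of $\bd$ in $G$, and its dimension is known. Apart from multiplication by $1\in V_0$, the only data in \eqref{eq:rel} which involve $P$ are the tensors $\sd(1)\in V_\bd\otimes V_{-\bd}$ for $0\neq\bd\in G$. The tensors for $\bd$ and $-\bd$ are exchanged by the graded flip. Each is the intersection form between paths with ends in $\{\re P_\bd\gg0\}$ and paths with ends in $\{\re P_\bd\ll0\}$, so it is perfect by Lefschetz duality. After choosing dual bases for each pair $\pm\bd$, the relations depend only on the degrees.
\end{proof}

\section{Size and small classes for generalized conifolds}

From now on $\cS$ denotes the shuffle algebra with kernel \eqref{eq:zeta}, and $1_\bd$ is the constant polynomial $1\in\cS_\bd$.

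\begin{prop}\label{prop:size}
In each dimension vector and degree, $\dim_\Q\cA^\T_{Q_s,W_s}$ is at most the dimension of $R\otimes\Sym(\Q\mathcal B\otimes\Q[u])$.
\end{prop}

\begin{proof}
Take $P_i=(s_i-s_{i+1})w^2/4$. In $\tilde W_P$ make the substitutions
\[\omega_i\mapsto\omega_i-s_i(\alpha_i-\beta_i)\quad(i\text{ odd}),\qquad\omega_i\mapsto\omega_i-\tfrac{s_i}2(\alpha_i+\beta_i)\quad(i\text{ even}).\]
The result is
\[W_s+\tfrac12\sum_{i\text{ odd}}s_i\omega_i^2-\tfrac12\sum_i\bigl(s_i\alpha_i^2-s_{i+1}\beta_i^2\bigr).\]
The last sum vanishes, since $\beta_i^2$ and $\alpha_{i+1}^2$ are the same cyclic word. The middle sum gives a nondegenerate quadratic form in $\sum_{i\text{ odd}}d_i^2$ separate variables, and this number is also the difference of the two Euler forms. So $\cA_{Q_s,W_s}$ and $\cA_{\tilde C,\tilde W_P}$ have the same graded dimension.

We have $P_{[p,q)}=(s_p-s_q)w^2/4$, so $V_{[p,q)}$ is a line in degree $(1-s_ps_q)/2$. By Theorem \ref{thm:pres}, or by \cite[Theorem A]{D3}, the Kac polynomials of $C$ show that $\cA_{Q_s,W_s}$ has the graded dimension of $\Sym(\Q\mathcal B\otimes\Q[u])$. The Leray spectral sequence over $\mathrm B\T$ gives the bound.
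\end{proof}

For $\bd=[p,q)$ with $q-p\le\ell$, let $o_\bd$ be the number of odd vertices in the support of $\bd$. Put
\[c_\bd=q-p-1-\lfloor o_\bd/2\rfloor.\]

\begin{prop}\label{prop:thin}
For such $\bd$, the polynomial $\hbar^{c_\bd}1_\bd$ is the image under $\iota$ of a homogeneous class in $\cA^\T_{Q_s,W_s,\bd}$. This class has degree $(1-s_ps_q)/2$ if $\bd\ne\delta$, and degree $-2$ if $\bd=\delta$. If $n=0$, it can be chosen in $\cN$.
\end{prop}

\begin{proof}
We will find $c_\bd$ gauge-invariant functions, each of weight $\pm\hbar$, on whose common zero locus $\Tr W_s$ vanishes. They define an equivariant map to $\C^{c_\bd}$. The pullback of the Thom class of the origin is then supported in $\{\Tr W_s=0\}$, and $\iota$ sends it to $\pm\hbar^{c_\bd}$.

In dimension $\bd$ all arrows are scalars. Regard the products $\alpha_r=\beta_{r-1}$ and the loops $\omega_i$ as variables, of weights $s_r\hbar$ and $-s_i\hbar$. Then $\Tr W_s$ is a bilinear pairing between the $k_+$ variables of weight $\hbar$ and the $k_-$ variables of weight $-\hbar$.

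If $\bd\ne\delta$, then $k_++k_-=2(q-p)-1-o_\bd$ and
\[k_+-k_-=\sum_{p<r<q}s_r-\sum_{p\le i<q}\frac{s_i+s_{i+1}}2=-\frac{s_p+s_q}2.\]
Since $s_ps_q=(-1)^{o_\bd}$, the smaller group consists of $c_\bd$ variables. We take these as our functions.

If $\bd=\delta$, then $k_+=k_-=c_\delta+1$. Set $\alpha_r=1$ and $\omega_i=-1$ for all the variables of weight $\hbar$. The coefficient of a loop $\omega_i$ of weight $-\hbar$ becomes $\alpha_i-\alpha_{i+1}=0$. The coefficient of a variable $\alpha_r$ of weight $-\hbar$ receives $-1$ from the vertex $r$ and $+1$ from the vertex $r-1$, whatever their parities. So the pairing is degenerate, and it vanishes on the zero locus of $c_\delta$ linear forms of weight $\hbar$.

The degree of the class is $2c_\bd+\chi(\bd,\bd)$. Here $\chi(\bd,\bd)=2-2(q-p)+o_\bd$ for $\bd\ne\delta$, and $\chi(\delta,\delta)=o_\delta-2\ell$. This gives the stated values. Finally, if $n=0$ we may instead use the $q-p-1$ functions $\omega_i-\omega_{i+1}$, $p\le i<q-1$. On their zero locus $\omega$ is scalar, so the class lies in $\cN$.
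\end{proof}

\section{Cherednik algebras and the shuffle algebra}

\subsection{Two representations}
We recall standard facts about the trigonometric Cherednik algebra; see \cite{Ch,BGHP}. Let $\sigma_{jk}$ be the transpositions acting on $\K(z_1,\dots,z_M)$, and put
\[D_j=-\ell t\,z_j\partial_{z_j}+\hbar\sum_{k\ne j}\frac{z_k}{z_j-z_k}\sigma_{jk},\qquad y_j=D_j+\hbar\sum_{k<j}\sigma_{jk}.\]
The algebra $\mathbb H_M$ is generated by the $z_j^{\pm1}$, the $y_j$ and $\mathfrak S_M$. The $y_j$ commute, and
\begin{equation}\label{eq:CS}
\sum_jy_j^2=\sum_j(\ell t\,z_j\partial_{z_j})^2+2\hbar\sum_{j<k}\frac{z_jz_k}{(z_j-z_k)^2}(\ell t\,\sigma_{jk}-\hbar).
\end{equation}
Put $\sigma_k=\sigma_{k,k+1}$ and $\pi=z_M\sigma_{M-1}\cdots\sigma_1$. The algebra $\mathbb H_M$ has a second faithful representation, on $\K(y_1,\dots,y_M)$. There the $y_j$ act by multiplication, and
\begin{equation}\label{eq:second}
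\sigma_k=\tau_{k,k+1}-\frac{\hbar}{y_k-y_{k+1}}(1-\tau_{k,k+1}),\qquad(\pi F)(y)=F(y_M+\ell t,y_1,\dots,y_{M-1}),
\end{equation}
where $\tau$ denotes the ordinary permutation of the variables.

Let $\mathsf e\in\mathbb H_M\otimes\End(\VV)^{\otimes M}$ be the symmetrizer of the diagonal copy of $\mathfrak S_M$, and put
\[\mathbb S_M=\mathsf e\bigl(\mathbb H_M\otimes\End(\VV)^{\otimes M}\bigr)\mathsf e.\]
This algebra acts faithfully on the invariant $\VV^{\otimes M}$-valued functions in either representation. The first representation embeds $\mathbb S_M$ in $\cD_M$: a transposition $\sigma_{jk}$ standing on the right is replaced by $\Omega_{jk}$. The currents lie in $\mathbb S_M$, and so do the elements
\[\Lambda_p=\sum_j(E_{pp})_j(D_j+pt)+\hbar\sum_{j\ne k}(E_{pp})_j\Bigl(\tfrac12E_{pp}+\sum_{1\le q<p}E_{qq}\Bigr)_k\sigma_{jk},\qquad1\le p\le\ell.\]
We read the index of $\Lambda_p$ modulo $\ell$. In $\sum_{p=1}^\ell p\Lambda_p$, the coefficient of $\hbar\sigma_{12}$ is the sum of the last two terms in the bracket in \eqref{eq:K}. Using \eqref{eq:CS} and $[\gamma_1,D_j]=z_j$, we obtain
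\begin{equation}\label{eq:HL}
\sH=\frac1{2t}\sum_jy_j^2+\sum_{p=1}^\ell p\Lambda_p-\frac t2\sT(\sh^2),\qquad[\gamma_1,\Lambda_p]=\sT(E_{p,p+\ell}).
\end{equation}
In particular $\mathcal Y_s^+\subset\prod_M\mathbb S_M$, and we may calculate in the second representation.

\subsection{Difference operators}
An invariant vector $\sum_\bi\mathrm v_\bi\otimes F_\bi(y)$, where $\bi\in\{1,\dots,\ell\}^M$, is determined by its components at the weakly increasing words $\bi$. For such a word put $I_p=\{j\mid i_j=p\}$. The only condition on $F_\bi$ is that $\sigma_kF_\bi=s_pF_\bi$ whenever $k,k+1\in I_p$. By \eqref{eq:second}, this means
\[F_\bi=\phi_\bi\prod_{p\,:\,s_p=-1}\Delta_{I_p},\qquad\Delta_I=\prod_{j<k\text{ in }I}(y_j-y_k+\hbar),\]
with $\phi_\bi$ symmetric in each block $I_p$.

Put $\hat y_j=y_j+i_jt$. The invariant vectors are then the rational functions $\phi$ of an unordered configuration $\Xi=\{(i_j,\hat y_j)\}$ of $M$ points with colours in $\Z/\ell$. A \emph{step} replaces a point $(i,\hat y)$ by $(i+1,\hat y+t)$. We say that this step has colour $i$ and value $\hat y+t/2$. For $\mu\in\Z^M$, let $\Xi+\mu$ be the result of moving the $j$-th point by $\mu_j$ steps, and let $e_j$ be the standard basis of $\Z^M$. Every element of $\mathbb S_M$ acts by a formula $\sum_\mu A(\Xi,\mu)\phi(\Xi+\mu)$, with unique rational coefficients.

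\begin{lemma}\label{lem:diff}
The elements $\Lambda_p$ and $\sH$ act as multiplication by $\sum_{j\in I_p}\hat y_j$ and by $\sum_j\hat y_j^2/2t$. Moreover,
\[(\sT(\xi_{i,i+1})\phi)(\Xi)=\sum_{j\in I_i}C_j(\Xi)\,\phi(\Xi+e_j),\qquad C_j(\Xi)=\pm\hbar^{\iv{s_i>s_{i+1}}}\prod_{k\ne j}g_{i,i_k}(\hat y_k-\hat y_j),\]
where the sign depends only on $i$ and on the sizes of the blocks, and
\[g_{ii'}(w)=\left(\frac{(w-\hbar)^{\iv{s_i=1}}}w\right)^{\iv{i'=i}}(t-w+\hbar)^{\iv{i'=i+1,\ s_{i+1}=-1}}.\]
\end{lemma}

\begin{proof}
On the component of an increasing word, $\Lambda_p$ acts as
\[\sum_{j\in I_p}\Bigl(D_j+pt+\hbar\sum_{k<j}\sigma_{jk}\Bigr)=\sum_{j\in I_p}\hat y_j.\]
The claim about $\sH$ follows from \eqref{eq:HL}.

Let $I=I_i$ be nonempty, with last element $b$. By invariance, the $\bi$-component of $\sT(E_{i,i+1})F$ is
\[\pm\Bigl(1+s_i\sum_{j\in I\setminus b}\sigma_{jb}\Bigr)F'.\]
For $i<\ell$, the function $F'$ is the component of $F$ at the increasing word obtained by raising $i_b$. For $i=\ell$ we have $b=M$ and
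\[F'=z_MF_{(i_1,\dots,i_{M-1},1)}=\pm\pi F_{(1,i_1,\dots,i_{M-1})}.\]
In both cases $F'$ is $\pm\phi(\Xi+e_b)$ times the factors $\Delta$ of the new blocks. The moved point is the first point of its new block. So if $s_{i+1}=-1$, that block contributes $\Delta_{I_{i+1}}\prod_{k\in I_{i+1}}(\hat y_b+t-\hat y_k+\hbar)$.

It remains to use two identities, valid for $G$ symmetric in $I\setminus b$:
\begin{align*}
\Bigl(1+\sum_{j\in I\setminus b}\sigma_{jb}\Bigr)G&=\sum_{j\in I}\tau_{jb}\Bigl(G\prod_{k\in I\setminus b}\frac{y_k-y_b-\hbar}{y_k-y_b}\Bigr),\\
\Bigl(1-\sum_{j\in I\setminus b}\sigma_{jb}\Bigr)(\Delta_{I\setminus b}G)&=\Delta_I\sum_{j\in I}\tau_{jb}\Bigl(G\prod_{k\in I\setminus b}\frac1{y_k-y_b}\Bigr).
\end{align*}
They follow, by summing first over the stabilizer of $b$, from the usual formulas for the symmetrizer and antisymmetrizer of the block:
\[\sum_\varpi\sigma_\varpi=\sum_\varpi\tau_\varpi\circ\prod_{j<k}\frac{y_j-y_k-\hbar}{y_j-y_k},\qquad\sum_\varpi\sgn(\varpi)\sigma_\varpi=\prod_{j<k}\frac{y_j-y_k+\hbar}{y_j-y_k}\sum_\varpi\sgn(\varpi)\tau_\varpi.\qedhere\]
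\end{proof}

\begin{prop}\label{prop:rho}
The $R$-algebra $\cS$ acts on functions of configurations, for every $M$, by operators
\[(\rho(F)\phi)(\Xi)=\sum_\mu Z(\Xi,\mu)\,F(\Xi,\mu)\,\phi(\Xi+\mu),\qquad F\in\cS_\bd.\]
The sum is over those $\mu\in\Z_{\ge0}^M$ which have $d_i$ steps of each colour $i$. Here $F(\Xi,\mu)$ is $F$ evaluated at the values of these steps, and $Z(\Xi,\mu)\ne0$ does not depend on $F$. We have
\[\rho(1_{\delta_i})=\sT(\xi_{i,i+1}),\qquad\rho(uF)=[\rho(F),\sH].\]
\end{prop}

\begin{proof}
Take two points $j\ne k$ of colours $i,i'$, and put $w=\hat y_k-\hat y_j$. We claim that
\begin{equation}\label{eq:exch}
\frac{C_j(\Xi)\,C_k(\Xi+e_j)}{C_k(\Xi)\,C_j(\Xi+e_k)}=\frac{\zeta_{ii'}(w)}{\zeta_{i'i}(-w)}.
\end{equation}
The factors involving a third point cancel. So the left side is $\varsigma N_{ii'}(w)/N_{i'i}(-w)$, where $\varsigma=\pm1$ and
\[N_{ii'}(w)=g_{ii'}(w)g_{i',i+1}(t-w)=\left(\frac{(w-\hbar)^{\iv{s_i=1}}(w+\hbar)^{\iv{s_{i+1}=-1}}}w\right)^{\iv{i'=i}}\left(\frac{t-w-s_{i'}\hbar}{t-w}\right)^{\iv{i'=i+1}}.\]
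By \eqref{eq:zeta},
\[\frac{\zeta_{ii'}(w)}{\varepsilon_{ii'}N_{ii'}(w)}=(t+w)^{\iv{i'=i-1}}(t-w)^{\iv{i'=i+1}}(w^2-\hbar^2)^{-\iv{i'=i,\ s_i>s_{i+1}}},\]
and this is invariant under $(i,i',w)\mapsto(i',i,-w)$. It remains to show that $\varsigma=\varepsilon_{ii'}\varepsilon_{i'i}$.

If $i=i'$, then $\Xi+e_j$ and $\Xi+e_k$ have the same block sizes, so $\varsigma=1$. If $i\ne i'$, set $\hbar=0$ in the formulas for the operators $\sT(E_{pq})$. Then $N_{ii'}=N_{i'i}=1$. Also $\sigma=\tau$ and $z_j$ shifts $y_j$, so each $\sT(E_{pq})$ moves only one point. Hence the operator
\[[\sT(E_{i,i+1}),\sT(E_{i',i'+1})]=\sT([E_{i,i+1},E_{i',i'+1}])\]
has no term with $\mu=e_j+e_k$. This says that $\varsigma=-1$ exactly when both vertices are odd, which proves \eqref{eq:exch}.

Given $\mu$, choose an order in which to perform its steps. Let $Z(\Xi,\mu)$ be the product of the successive coefficients $C$, divided by $\prod\zeta_{ii'}(x'-x)$. The last product runs over the pairs consisting of a step of colour $i$ and value $x$, and a later step of colour $i'$ and value $x'$. Its factors are finite and nonzero, because $x'-x$ is either non-constant or a positive multiple of $t$. Any two orders are related by exchanging consecutive steps of different points. So $Z$ is independent of the order, by \eqref{eq:exch}. Consequently
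\begin{equation}\label{eq:Z}
Z(\Xi,\mu')\,Z(\Xi+\mu',\mu'')=Z(\Xi,\mu'+\mu'')\prod\zeta_{ii'}(x'-x),
\end{equation}
where $(i,x)$ runs over the steps of $\mu'$ and $(i',x')$ over those of $\mu''$.

Now evaluate a shuffle product at the steps of $\mu$. No pole occurs, since the values are distinct. Suppose a shuffle gives a step $(i,x)$ to the first factor and the preceding step $(i-1,x-t)$ of the same point to the second. Then its term contains $\zeta_{i,i-1}(-t)=0$. The remaining shuffles correspond to the decompositions $\mu=\mu'+\mu''$. Thus \eqref{eq:Z} shows that $\rho$ is multiplicative.

The formula for $\rho(1_{\delta_i})$ is Lemma \ref{lem:diff}. The formula for $\rho(uF)$ holds because a step increases $\sum_j\hat y_j^2/2t$ by its value.
\end{proof}

\section{CoHA of generalized conifolds}\label{sec:B}

We take all $M$ together, and regard $\prod_M\mathbb S_M$ as an algebra of operators on functions of configurations.

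\begin{prop}\label{prop:currents}
If $0<q-p<\ell$, then $\rho(\hbar^{c_{[p,q)}}1_{[p,q)})=\pm\sT(\xi_{pq})$. Moreover $\rho(\hbar^{c_\delta}1_\delta)=\pm\gamma_1$.
\end{prop}

\begin{proof}
For $2\le q-p<\ell$, formula \eqref{eq:zeta} gives $[1_{[p,q-1)},1_{\delta_{q-1}}]=\pm\hbar1_{[p,q)}$. By induction,
\begin{equation}\label{eq:string}
\rho(\hbar^{q-p-1}1_{[p,q)})=\pm\sT(\xi_{p,p+1}\cdots\xi_{q-1,q})=\pm\hbar^{\lfloor o_{[p,q)}/2\rfloor}\sT(\xi_{pq}).
\end{equation}
This proves the first claim.

In $\cS_\delta=R[x_i\mid i\in\Z/\ell]$ put $\eta_p=x_{p-1}-x_p+t$. By \eqref{eq:zeta}, the two products of $1_{\delta_p}$ and $1_{\delta-\delta_p}$ are, up to a common sign,
\begin{equation}\label{eq:prod}
\eta_p(\eta_{p+1}-s_{p+1}\hbar)\qquad\text{and}\qquad s_ps_{p+1}(\eta_p-s_p\hbar)\eta_{p+1}.
\end{equation}
Their supercommutator is therefore $\pm\hbar L_p$, where $L_p=s_p\eta_p-s_{p+1}\eta_{p+1}\neq0$. Applying $\rho$ and \eqref{eq:string}, we find
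\begin{equation}\label{eq:Lp}
\rho(\hbar^{c_\delta}L_p)=\pm\sT(s_pE_{p,p+\ell}-s_{p+1}E_{p+1,p+1+\ell}).
\end{equation}

A move with one step of each colour increases $\Lambda_p$ by the value of $\eta_p$. Hence
\begin{equation}\label{eq:eta}
\rho(\eta_pF)=[\rho(F),\Lambda_p]\qquad(F\in\cS_\delta).
\end{equation}
Put $G=\rho(\hbar^{c_\delta}1_\delta)$ and $\Theta_p=s_p\Lambda_p-s_{p+1}\Lambda_{p+1}$. By \eqref{eq:HL} and \eqref{eq:eta}, equation \eqref{eq:Lp} reads
\[[G,\Theta_p]=\varsigma_p[\gamma_1,\Theta_p],\qquad\varsigma_p=\pm1.\]
The $\Theta_p$ commute with each other. So $[[G,\Theta_p],\Theta_q]=\rho(\hbar^{c_\delta}L_pL_q)$ equals $[[\gamma_1,\Theta_p],\Theta_q]$ multiplied by $\varsigma_p$, and also multiplied by $\varsigma_q$. This operator is nonzero, as one sees by moving $\ell$ different points by one step each. Hence all the $\varsigma_p$ are equal to one sign $\varsigma$, and $G-\varsigma\gamma_1$ commutes with every $\Theta_p$.

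Consider a move $\mu$ which occurs in $G$ or in $\gamma_1$. It preserves the sizes of the blocks. In the coordinates $y$, it permutes the variables and adds $\ell t$ to exactly one of them. For $G$ this holds because exactly one step has colour $\ell$. For $\gamma_1$ it holds because each $z_j$ is a product of transpositions and a single $\pi$. So the move changes each $\Lambda_p$ by an affine function of $y$. The constant term is $\ell t$ for one value of $p$, and $0$ for the others. As $\ell\ge2$, the move changes some $\Theta_p$. Its coefficient in $G-\varsigma\gamma_1$ must therefore vanish, and $G=\varsigma\gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We first show that each current is the image under $\rho\iota$ of a homogeneous class of the assigned dimension and degree. For $\gamma_1$, and for $\sT(\xi_{pq})$ with $q-p<\ell$, this follows from Propositions \ref{prop:thin} and \ref{prop:currents}. For $\sT(E_{p,p+\ell})$, multiply the class of $\gamma_1$ by $\eta_p$ and use \eqref{eq:HL} and \eqref{eq:eta}. By \eqref{eq:u0} and \eqref{eq:H}, the operator $u\sT(\xi_{pq})$ differs from $(q-p)\sT(\xi_{pq}\sD)$ by a matrix-valued function, and such a function commutes with $\gamma_1$. Therefore
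\[[\gamma_1,u\sT(\xi_{pq})]=(q-p)\sT(\xi_{p,q+\ell}),\qquad[\gamma_1,u\gamma_k]=k\ell\,\gamma_{k+1},\]
and the remaining currents are obtained by induction. As $\rho\iota$ commutes with $u$, we also have homogeneous lifts of all the $u^rX$ with $X\in\mathcal B$.

Next we show that the symmetrized monomials in the $u^rX$ are linearly independent over $R$. We may replace $\xi_{pq}$ by $E_{pq}$, since this only changes the monomials by powers of $\hbar$. Let $\mathfrak L$ be the non-unital $\Q(t)$-algebra spanned by the $E_{pq}\sD^r$ with $p<q$. Our generators are polynomials in $\hbar$. By \eqref{eq:u0}, their constant terms are the $\sT(A)$, where $A$ runs over a basis of $\mathfrak L$.

A nontrivial relation can be divided by a power of $\hbar$ and specialized at $\hbar=0$. This gives a nontrivial relation over $\Q(t)$ between symmetrized monomials in the $\sT(A)$. Let $M$ be the greatest length of a monomial in this relation, and project from $(\Q(t)\oplus\mathfrak L)^{\otimes M}\subset\cD_M$ to $\mathfrak L^{\otimes M}$. The shorter monomials are sent to zero. Those of length $M$ are sent to linearly independent symmetric tensors. This is a contradiction.

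By Proposition \ref{prop:size}, the symmetrized monomials in the lifts must now be an $R$-basis of $\cA^\T_{Q_s,W_s}$, and $\rho\iota$ is injective. Its image is contained in $\mathcal Y^+_s$, contains the currents, and is stable under $u$. So the image is $\mathcal Y_s^+$.

Finally, the subalgebra generated in dimensions $\bd\le\delta$ is stable under the derivation $u$. It therefore contains all the lifts, and is the whole algebra.
\end{proof}

\begin{remark}\label{rem:sph}
The proof shows that $\iota$ identifies $\cA^\T_{Q_s,W_s}$ with the subalgebra of $\cS$ generated by the spaces $\hbar^{c_\bd}\cS_\bd$, for $\bd=[p,q)$ with $q-p\le\ell$. Compare this with the spherical subalgebra, which is generated by the $\cS_{\delta_i}$ and is the shuffle version of half of the affine Yangian of $\mathfrak{gl}(m|n)$.

The spherical subalgebra is stable under the derivations $\sum_kx_{i,k}$, so its components in these dimensions are ideals. After inverting $\hbar$, they are the unit ideal for $\bd\ne\delta$. In dimension $\delta$ the ideal contains \eqref{eq:prod}. Modulo this ideal the $s_p\eta_p$ have a common value $Y$, with $(m-n)Y=\ell t$ and $Y(Y-\hbar)=0$. So the two subalgebras agree after inverting $\hbar t(\ell t-(m-n)\hbar)$.
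\end{remark}

\section{CoHA of deformed cyclic quivers}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{A}]
Take $n=0$. Then $(Q_s,W_s)=(\tilde C,\tilde W)$, and the torus of Theorem \ref{B} is the torus $\T=T\times\C^*$ of Section \ref{sec:C}. Identify $\cA$ with $\mathcal Y_s^+$. Define a $\Q[t]$-linear map
\[J\colon\cW^+\to\cA,\qquad J(u_0^rX)=u^r\sT(X)\quad(X\in\mathfrak n).\]
In Section \ref{sec:B} these elements were obtained from the classes of Proposition \ref{prop:thin} by commutators and by cup products with tautological classes. By Lemma \ref{lem:comm} they lie in $\cN$. So Theorem \ref{B} shows that $J$ sends a $\Q[t]$-basis of $\cW^+$ to a PBW family. It remains to find the coefficients in \eqref{eq:const}.

Expanding $[-,\sH]^r$ in powers of $\hbar$, and using \eqref{eq:H} and \eqref{eq:theta}, gives
\begin{equation}\label{eq:J}
J(A)=\sT(A)+\hbar\sum_{j<k}\theta(A)_{jk}+O(\hbar^2).
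\end{equation}
By Proposition \ref{prop:N}(3), for $A,B\in\cW^+$ we can write
\[[J(A),J(B)]=J(A_0)+\hbar J(A_1)+\tfrac\hbar2\sum J(S')J(S'')+\text{remainder}.\]
Here $A_0,A_1\in\cW^+$, the tensor $S=\sum S'\otimes S''\in\cW^+\otimes_{\Q[t]}\cW^+$ is symmetric, and the remainder lies in $\cN'\cap\hbar^2\cA$.

Insert \eqref{eq:J}. The constant term gives $A_0=[A,B]$. By \eqref{eq:kappa}, the coefficient of $\hbar$ gives
\[\sum_{j<k}\kappa(A,B)_{jk}=\sT\Bigl(A_1+\tfrac12\sum S'S''\Bigr)+\sum_{j<k}S_{jk}.\]
Taking $M=1$ shows that the argument of $\sT$ vanishes. Taking $M=2$ then shows that $\kappa(A,B)=S$. So $\kappa(A,B)$ lies in $\cW^+\otimes_{\Q[t]}\cW^+$, and
\[[J(A),J(B)]\equiv J([A,B])+\tfrac\hbar2\sum J(\kappa')J(\kappa'')\pmod{\cN'}.\]
All the assertions now follow from Theorem \ref{thm:pres}.
\end{proof}

\begin{example}\label{ex}
Let $\ell\ge4$. For $|z_1|<|z_2|$, formula \eqref{eq:K} expands as
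\[\sK=\sum_{p=1}^\ell\sum_{q>p}(q-p)\,E_{pq}\otimes E_{qp}.\]
The elements $u_0E_{13}$ and $E_{24}$ commute in $\cW^+$, whereas
\[\kappa(u_0E_{13},E_{24})=-[\bar E_{24},[\bar E_{13},\sK]]=E_{14}\otimes E_{23}+E_{23}\otimes E_{14}.\]
Take $P_1=-P_2=P_3=w^2$. Then $[1,3)$ and $[2,4)$ are bosonic, while $[1,4)$ and $[2,3)$ are fermionic. In the CoHA we obtain
\[\bigl[(u_0E_{13})(1),E_{24}(1)\bigr]=E_{14}(v')\,E_{23}(v'')\ne0,\qquad\text{where }\sd(1)=v'\otimes v''.\]
\end{example}

\begin{thebibliography}{DHKSV}

\bibitem[AK]{AK} C.~Ahn and W.~M.~Koo, \emph{$gl(n|m)$ color Calogero--Sutherland models and super Yangian algebra}, arXiv:hep-th/9505060.

\bibitem[BGHP]{BGHP} D.~Bernard, M.~Gaudin, F.~D.~M.~Haldane and V.~Pasquier, \emph{Yang--Baxter equation in long-range interacting systems}, J. Phys. A \textbf{26} (1993).

\bibitem[BR]{BR} D.~Butson and M.~Rap\v{c}\'ak, \emph{Perverse coherent extensions on Calabi--Yau threefolds and representations of cohomological Hall algebras}, arXiv:2309.16582.

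\bibitem[Cao]{Cao} Y.~Cao, \emph{Injectivity of specialization maps in critical cohomology}, arXiv:2610.11565.

\bibitem[Ch]{Ch} I.~Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem[D1]{D1} B.~Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. \textbf{804} (2023).

\bibitem[D2]{D2} B.~Davison, \emph{Affine BPS algebras, W algebras, and the cohomological Hall algebra of $\mathbb A^2$}, arXiv:2209.05971.

\bibitem[D3]{D3} B.~Davison, \emph{A boson-fermion correspondence in cohomological Donaldson--Thomas theory}, arXiv:2109.09788.

\bibitem[DHKSV]{DHKSV} B.~Davison, L.~Hennecart, T.~Kinjo, O.~Schiffmann and E.~Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

\bibitem[DM]{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

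\bibitem[DP]{DP} B.~Davison and T.~P\u{a}durariu, \emph{Deformed dimensional reduction}, Geom. Topol. \textbf{26} (2022).

\bibitem[DPSSV]{DPSSV} D.-E.~Diaconescu, M.~Porta, F.~Sala, O.~Schiffmann and E.~Vasserot, \emph{Cohomological Hall algebras of one-dimensional sheaves on surfaces and Yangians}, arXiv:2603.03386.

\bibitem[FT]{FT} M.~Finkelberg and A.~Tsymbaliuk, \emph{Shifted quantum affine algebras: integral forms in type $A$}, Arnold Math. J. \textbf{5} (2019).

\bibitem[GRZ]{GRZ} D.~Gaiotto, M.~Rap\v{c}\'ak and Y.~Zhou, \emph{Deformed double current algebras, matrix extended $\mathcal W_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection}, arXiv:2309.16929.

\bibitem[Gu]{Gu} N.~Guay, \emph{Affine Yangians and deformed double current algebras in type $A$}, Adv. Math. \textbf{211} (2007).

\bibitem[GJU]{GJU} N.~Guay, P.~Jankovic and M.~Ueda, \emph{Affine super Yangians and deformed double current superalgebras}, arXiv:2404.07328.

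\bibitem[HJ]{HJ} L.~Hennecart and S.~Jindal, \emph{Degenerations of CoHAs of $2$-Calabi--Yau categories}, arXiv:2602.18102.

\bibitem[J]{J} S.~Jindal, \emph{CoHA of cyclic quivers and an integral form of affine Yangians}, arXiv:2408.02618.

\bibitem[JN]{JN} S.~Jindal and A.~Negu\c{t}, \emph{The loop-nilpotent cohomological Hall algebra}, arXiv:2607.23544.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem[LY]{LY} W.~Li and M.~Yamazaki, \emph{Quiver Yangian from crystal melting}, arXiv:2003.08909.

\bibitem[RSYZ]{RSYZ} M.~Rap\v{c}\'ak, Y.~Soibelman, Y.~Yang and G.~Zhao, \emph{Cohomological Hall algebras and perverse coherent sheaves on toric Calabi--Yau $3$-folds}, arXiv:2007.13365.

\bibitem[Sz]{Sz} B.~Szendr\H{o}i, \emph{Sheaves on fibered threefolds and quiver sheaves}, Comm. Math. Phys. \textbf{278} (2008).

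\end{thebibliography}

\end{document}
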